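\documentclass[a4paper,12pt]{amsart}

\usepackage[a4paper, top=3cm, left=2.5cm, right=2.5cm, bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}
\usepackage{hyperref}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Por}{\mathbb{P}}
\newcommand{\Eor}{\mathbb{E}}
\newcommand{\Qnm}{\dot{\mathbb{Q}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Dbf}{\mathbf{D}}
\newcommand{\Md}{\mathbf{Md}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\menos}{\smallsetminus}
\newcommand{\frestr}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}
\theoremstyle{definition}
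\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Finitely many ultrafilters]{Finitely many ultrafilters suffice for ultrafilter-extendable matrix iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brendle, Cardona and Mej\'ia that ${<}\kappa$-uf-extendable matrix iterations are $\kappa$-uf-Knaster. The original proof places an ultrafilter at every entry of the matrix by a double transfinite recursion. We show that any block of the matrix that misses the root of a given $\Delta$-system can be crossed in one step. As a result, only finitely many ultrafilters are needed, and their construction has no limit stages.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Miller~\cite{Mi} used limits of conditions to show that $\Eor$, the usual poset for adding an eventually different real, adds no dominating real. Mej\'ia~\cite{Mej} turned this argument into a linkedness property, which Brendle, Cardona and Mej\'ia~\cite{BCM} extended to arbitrary free filters on $\omega$. For such a filter $F$, a subset $Q$ of a poset is \emph{$F$-linked} when every sequence $\la p_n:n<\omega\ra$ from $Q$ admits a condition forcing that $\{n:p_n\in\dot G\}$ meets all members of $F$. If this holds for all non-principal ultrafilters, $Q$ is \emph{uf-linked}. These notions have Knaster versions. Even the weakest, given by the Fr\'echet filter $\Fr$, ensures that strong forms of unbounded families and of mad families are preserved.

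Separating many cardinals in Cicho\'n's diagram calls for FS (finite support) iterations whose iterands come from smaller intermediate models. The difficulty is that linkedness need not go up from such a model: by Pawlikowski~\cite{Paw}, a restriction of $\Eor$ can add a dominating real. Shelah~\cite{ShCov}, with finitely additive measures, and Goldstern, Mej\'ia and Shelah~\cite{GMS}, with ultrafilters, dealt with this by building auxiliary objects together with the iteration. The main result of~\cite{BCM} says that no such precaution is needed when the intermediate models come from a matrix iteration in the sense of Blass and Shelah~\cite{BS}. It concerns \emph{${<}\kappa$-uf-extendable} matrix iterations, where each iterand is, in its own model, a union of fewer than $\kappa$ uf-linked sets. Our purpose is to give a simpler proof of this result.

\begin{teorema}[{\cite[Thm.~C \& Thm.~4.3]{BCM}}; Theorem~\ref{mainpres} below]\label{ThmA}
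Let $\kappa$ be regular and uncountable. Each row of a ${<}\kappa$-uf-extendable matrix iteration yields a $\kappa$-uf-Knaster poset. This poset is therefore $\kappa$-$\Fr$-Knaster, and it preserves strongly $\kappa$-$\Dbf$-unbounded families and $\kappa$-strong-$\Md$ families.
\end{teorema}

This theorem and its variant~\cite[Thm.~4.4]{BCM} have become standard tools, see e.g.~\cite{Car,BCM2,CRS,CMR}. As far as we know, the original proof is the only one in the literature. It starts from a countable $\Delta$-system of conditions and attaches a name for an ultrafilter to every entry of the matrix. The names come from a transfinite recursion on the columns, each step of which is a transfinite recursion on the rows. Three extension lemmas keep this recursion going:
\begin{enumerate}[({E}1)]
  \item one for successor columns~\cite[Lemma~3.20]{BCM};
  \item one for the bottom entry of a limit column~\cite[Lemma~4.8]{BCM};
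  \item one for the other entries of a limit column~\cite[Lemma~4.9]{BCM}.
\end{enumerate}

Limits of conditions, however, are only taken at the root of the $\Delta$-system, which is finite. We show that a block of the matrix that misses the root can be crossed in a single step, whatever its size, without any ultrafilter inside it (Lemma~\ref{amalg}). It is then enough to cut the matrix along the finitely many rows and columns that meet the root, and to put one ultrafilter at each corner of the resulting grid. All these ultrafilters are defined by the same rule, and a finite induction shows that they work. In this way one lemma replaces (E1)--(E3), and both transfinite recursions disappear.

The reduction to $\Delta$-systems, the use of a coherent array of ultrafilters and the limits at the root are taken from~\cite{BCM}, which builds on~\cite{GMS,ShCov}. In Lemma~\ref{amalg} we replace a set by the set of its possible members. This device appears in work of Shelah (see~\cite[Claim~3.9]{ShViva} and~\cite[Claim~1.6]{ShCov}) and also underlies (E1) and (E3). What is new is the one-step form of the amalgamation and the finite construction it allows. We assume only basic facts about FS iterations and matrix iterations, and no result of~\cite{BCM}.

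The paper has the following parts.
\begin{enumerate}[\bfseries{Section }1.]
\setcounter{enumi}{1}
  \item We fix notation for simple matrix iterations and their conditions.
  \item We recall filter-linkedness and prove the preservation statements that follow from the Knaster property.
  \item We prove Theorem~\ref{ThmA}.
  \item We comment on the scope of the argument and pose a question.
\end{enumerate}

\section{Preliminaries}\label{SecPre}

The ground model is $V$, and $u\leq p$ means that $u$ is the stronger condition.

\subsection{Simple matrix iterations}

\begin{definition}[\cite{BS,BCM}]\label{Defmat}
A \emph{simple matrix iteration} is given by a well order $I$, an ordinal $\pi$, a function $\Delta:\pi\to I$ and, for each $\alpha\in I$, a FS iteration $\Por_{\alpha,\pi}=\la\Por_{\alpha,\xi},\Qnm_{\alpha,\xi}:\xi<\pi\ra$. For each $\xi<\pi$ there must be a $\Por_{\Delta(\xi),\xi}$-name $\Qnm_\xi$ for a poset such that $\Qnm_{\alpha,\xi}=\Qnm_\xi$ when $\Delta(\xi)\leq\alpha$, while $\Qnm_{\alpha,\xi}$ is trivial when $\alpha<\Delta(\xi)$.
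\end{definition}

In such a system $\Por_{\alpha,\xi}$ is a complete subposet of $\Por_{\beta,\eta}$ whenever $\alpha\leq\beta$ and $\xi\leq\eta$ (see~\cite{BS,BF}). This standard fact is implicit in the definition, since it is what makes $\Qnm_\xi$ a name in the higher rows.

We omit trivial coordinates from conditions. Thus a condition $p\in\Por_{\alpha,\eta}$ is a finite function whose domain is contained in
\[X_{\alpha,\eta}:=\{\xi<\eta:\Delta(\xi)\leq\alpha\},\]
and each $p(\xi)$ is a $\Por_{\alpha,\xi}$-name for a member of $\Qnm_\xi$. We have $u\leq p$ iff $\dom p\subseteq\dom u$ and $u\frestr\xi\Vdash u(\xi)\leq p(\xi)$ for all $\xi\in\dom p$.

\begin{definition}
A condition $p$ is \emph{local} if $p(\xi)$ is a $\Por_{\Delta(\xi),\xi}$-name for every $\xi\in\dom p$.
\end{definition}

These are the conditions of $\Por^+_{\alpha,\eta}$ in~\cite{BCM}. They are dense, as the next lemma shows when each iterand is covered by a single set.

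\begin{lemma}\label{dense}
For each $\xi<\pi$, let $\la\dot Q_\xi(\zeta):\zeta<\theta_\xi\ra$ be $\Por_{\Delta(\xi),\xi}$-names for non-empty sets whose union is $\Qnm_\xi$. Then every $r\in\Por_{\alpha,\eta}$ has a local extension $p\in\Por_{\alpha,\eta}$ such that, for each $\xi\in\dom p$, there is a $\zeta_p(\xi)<\theta_\xi$ with $\Vdash_{\Por_{\Delta(\xi),\xi}}p(\xi)\in\dot Q_\xi(\zeta_p(\xi))$.
\end{lemma}
\begin{proof}
Use induction on $\eta$. Assume $r\neq\emptyset$ and let $\xi:=\max\dom r$. The value of $r(\xi)$ always lies in one of the sets $\dot Q_\xi(\zeta)$, hence in the $\Por_{\Delta(\xi),\xi}$-extension. So some $r'\leq r\frestr\xi$ in $\Por_{\alpha,\xi}$ forces $r(\xi)=\tau$, where $\tau$ is a $\Por_{\Delta(\xi),\xi}$-name for a member of a fixed $\dot Q_\xi(\zeta)$. Extend $r'$ by the induction hypothesis and add the pair $(\xi,\tau)$.
\end{proof}

\subsection{Rectangles}\label{SubsecRect}

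Fix $\nu\in I$ and put $\Por:=\Por_{\nu,\pi}$. A \emph{rectangle} is a set $X_{\alpha,\eta}$ with $\alpha\leq\nu$ and $\eta\leq\pi$. Rectangles are closed under finite intersections, and $\emptyset$ is a rectangle. For $A=X_{\alpha,\eta}$, let $\Por_A$ be the set of local conditions with domain contained in $A$. It is dense in $\Por_{\alpha,\eta}$, so it is a complete subposet of $\Por$. When $G$ is $\Por$-generic we write $V_A:=V[G\cap\Por_A]$.

Two facts follow directly from the definition of a FS iteration.
\begin{enumerate}[({F}1)]
  \item Arbitrary restrictions of local conditions, and finite unions of local conditions with disjoint domains, are local conditions. If $p$ is local and $\dom p\subseteq Y\cup Z$, then $u\leq p$ iff $u\leq p\frestr Y$ and $u\leq p\frestr Z$. Hence $p\in G$ iff both restrictions are in $G$.
  \item For $\xi\in X_{\nu,\pi}$, $G$ induces a filter $G(\xi)$ on the $\xi$-th iterand. It is generic over $V_{X_{\nu,\xi}}$, and so over $V_{X_{\Delta(\xi),\xi}}$. If $p$ is local and $\xi\in\dom p$, then $p\frestr\{\xi\}\in G$ iff $p(\xi)[G]\in G(\xi)$.
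\end{enumerate}

\section{Filter-linkedness}\label{SecLink}

For a filter $F$ on $\omega$, we write $x\in F^+$ when $x\subseteq\omega$ meets every member of $F$. The filter is \emph{free} if it contains $\Fr$, the filter of cofinite sets. Given a sequence $\bar p=\la p_n:n<\omega\ra$ in a poset, $\dot W(\bar p)$ names the set $\{n:p_n\in\dot G\}$.

\begin{definition}[\cite{Mej,BCM}]
Let $F$ be a free filter on $\omega$ and let $\kappa$ be an uncountable cardinal.
\begin{enumerate}[(1)]
  \item A subset $Q$ of a poset is \emph{$F$-linked} if, for each sequence $\bar p$ in $Q$, some condition of the poset forces $\dot W(\bar p)\in F^+$. It is \emph{uf-linked} if it is $D$-linked for all non-principal ultrafilters $D$ on $\omega$.
  \item A poset is \emph{${<}\kappa$-uf-linked} if it is covered by fewer than $\kappa$ uf-linked sets.
  \item A poset is \emph{$\kappa$-$F$-Knaster} (\emph{$\kappa$-uf-Knaster}) if each set of $\kappa$ conditions has an $F$-linked (uf-linked) subset of size $\kappa$.
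\end{enumerate}
\end{definition}

\begin{remark}\label{Remcc}
Since $\Fr^+$ consists of the infinite sets, uf-linked sets are $\Fr$-linked, and $\Fr$-linked sets contain no infinite antichain. So $\kappa$-uf-Knaster implies $\kappa$-$\Fr$-Knaster, which implies $\kappa$-cc. Singletons are uf-linked, so for regular $\kappa$ the Knaster properties also apply to $\kappa$-sequences with repetitions.
\end{remark}

\begin{definition}[\cite{BCM}]
\begin{enumerate}[(1)]
  \item A family $\Fcal\subseteq\omega^\omega$ of size ${\geq}\kappa$ is \emph{strongly $\kappa$-$\Dbf$-unbounded} if each $h\in\omega^\omega$ eventually dominates fewer than $\kappa$ of its members.
  \item A family $\Acal\subseteq[\omega]^{\aleph_0}$ of size ${\geq}\kappa$ is \emph{$\kappa$-strong-$\Md$} if, for each $h:\omega\times[\Acal]^{<\aleph_0}\to\omega$, fewer than $\kappa$ many $a\in\Acal$ satisfy
  \[\forall^\infty n\ \forall t\in[\Acal]^{<\aleph_0}\ \big([n,h(n,t))\menos\textstyle\bigcup t\nsubseteq a\big).\]
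\end{enumerate}
\end{definition}

The next result is~\cite[Thms.~3.12 \& 3.16]{BCM}. To keep the paper self-contained we include the proof, with the two arguments given there merged into one.

\begin{theorem}\label{pres}
For $\kappa$ regular and uncountable, $\kappa$-$\Fr$-Knaster posets preserve both kinds of families.
\end{theorem}
\begin{proof}
In both cases we have a set $Z$ of size ${\geq}\kappa$ and functions $f_z:\omega\times T\to\omega+1$ for $z\in Z$, and the property says that each $h:\omega\times T\to\omega$ \emph{bounds} fewer than $\kappa$ many $z$. Here $h$ bounds $z$ if $\forall^\infty n\,\forall t\in T\,(f_z(n,t)\leq h(n,t))$. In (1), $T$ is a singleton. In (2), $T=[\Acal]^{<\aleph_0}$ and $f_a(n,t)$ is the least $l$ with $[n,l)\menos\bigcup t\nsubseteq a$, or $\omega$ if there is none.

The size of $Z$ remains ${\geq}\kappa$ by the $\kappa$-cc. Suppose that $p$ forces that $\dot h$ bounds $\kappa$ many $z$. Then there are $Z'\in[Z]^\kappa$, $m<\omega$ and conditions $p_z\leq p$ for $z\in Z'$ such that $p_z$ forces $f_z(n,t)\leq\dot h(n,t)$ for all $n\geq m$ and $t\in T$. We may assume that $\{p_z:z\in Z'\}$ is $\Fr$-linked.

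For $n\geq m$ and $t\in T$, the value $g(n,t):=\sup_{z\in Z'}f_z(n,t)$ is finite. Otherwise, choose $z_k\in Z'$ with $f_{z_k}(n,t)\geq k$ for each $k<\omega$. Some condition forces infinitely many $p_{z_k}$ into $\dot G$, so it forces $\dot h(n,t)\geq k$ for infinitely many $k$, which is absurd. Thus $g\in V$ bounds all of $Z'$, a contradiction.
\end{proof}

\section{Ultrafilter-extendable matrix iterations}\label{SecMain}

\begin{definition}[{\cite[Def.~4.1]{BCM}}]
A simple matrix iteration is \emph{${<}\kappa$-uf-extendable} if, for all $\xi<\pi$, $\Por_{\Delta(\xi),\xi}$ forces that $\Qnm_\xi$ is ${<}\kappa$-uf-linked.
\end{definition}

\begin{theorem}\label{mainpres}
Let $\kappa$ be regular and uncountable. In a ${<}\kappa$-uf-extendable matrix iteration, $\Por_{\nu,\pi}$ is $\kappa$-uf-Knaster for every $\nu\in I$. Consequently it is $\kappa$-$\Fr$-Knaster, and it preserves the strongly $\kappa$-$\Dbf$-unbounded families and the $\kappa$-strong-$\Md$ families of the ground model.
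\end{theorem}

The theorem reduces to the following lemma, which holds for any simple matrix iteration. As before, $\Por=\Por_{\nu,\pi}$.

\begin{mainlemma}\label{main}
Let $D$ be a non-principal ultrafilter on $\omega$, let $\bar p=\la p_n:n<\omega\ra$ be a sequence of local conditions in $\Por$, and let $R$ be a finite subset of $\bigcap_n\dom p_n$. Assume that
\begin{enumerate}[(i)]
  \item for $\xi\in R$, $\Por_{\Delta(\xi),\xi}$ forces that $\{p_n(\xi):n<\omega\}$ is uf-linked in $\Qnm_\xi$, and
  \item for $\xi\notin R$, $\{n:\xi\in\dom p_n\}\notin D$.
\end{enumerate}
Then some local condition $q\in\Por$ with domain $R$ forces $\dot W(\bar p)\in D^+$.
\end{mainlemma}

\begin{proof}[Proof of Theorem~\ref{mainpres}]
By Remark~\ref{Remcc} and Theorem~\ref{pres}, only the first assertion needs proof. We may assume inductively that it holds for iterations of length less than $\pi$, so $\Por_{\Delta(\xi),\xi}$ is $\kappa$-cc for all $\xi<\pi$. As $\kappa$ is regular, there are then $\theta_\xi<\kappa$ in $V$ and $\Por_{\Delta(\xi),\xi}$-names $\la\dot Q_\xi(\zeta):\zeta<\theta_\xi\ra$ for non-empty uf-linked sets that cover $\Qnm_\xi$ (repetitions are allowed).

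Given $\{r_\gamma:\gamma<\kappa\}\subseteq\Por$, extend each $r_\gamma$ to some $r'_\gamma$ as in Lemma~\ref{dense}. By the $\Delta$-system lemma and the regularity of $\kappa$, there is an $S\in[\kappa]^\kappa$ such that $\la\dom r'_\gamma:\gamma\in S\ra$ is a $\Delta$-system with root $R$, and $\zeta_{r'_\gamma}\frestr R$ is the same for all $\gamma\in S$. We check that $\{r_\gamma:\gamma\in S\}$ is uf-linked.

Let $D$ be a non-principal ultrafilter, let $\la\gamma_n:n<\omega\ra$ be a sequence in $S$ and put $p_n:=r'_{\gamma_n}$. Since $p_n\leq r_{\gamma_n}$, it suffices to force $\dot W(\bar p)\in D^+$. If $\{n:\gamma_n=\gamma\}\in D$ for some $\gamma$, then $r'_\gamma$ does so. Otherwise (ii) holds, because each $\xi\notin R$ lies in $\dom r'_\gamma$ for at most one $\gamma\in S$. Also (i) holds by the choice of $S$, so Main Lemma~\ref{main} applies.
\end{proof}

For the rest of this section, fix $D$, $\bar p$ and $R$ as in Main Lemma~\ref{main}. For a rectangle $A$ and a $\Por$-generic $G$, put
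\[W_A:=\{n<\omega:p_n\frestr A\in G\}\in V_A,\]
and let $\dot W_A$ be its canonical name. An \emph{ultrafilter of $V_A$} is a member of $V_A$ that is an ultrafilter on $\omega$ in that model. The next lemma crosses a block $K$ that misses $R$ (see Figure~\ref{FigCell}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
  \fill[gray!25] (4,1.6) rectangle (6.5,2.8);
  \draw (0,0) rectangle (6.5,2.8);
  \draw (4,0)--(4,2.8);
  \draw (0,1.6)--(6.5,1.6);
  \node at (2,0.8) {$A\cap B$};
  \node at (2,2.2) {$A\menos B$};
  \node at (5.25,0.8) {$B\menos A$};
  \node at (5.25,2.2) {$K$};
  \node[below] at (4,0) {$\eta_{j-1}$};
  \node[below] at (6.5,0) {$\eta_j$};
  \node[left] at (0,1.6) {$\alpha_{i-1}$};
  \node[left] at (0,2.8) {$\alpha_i$};
\end{tikzpicture}
\caption{A rectangle $C=A\cup B\cup K$, with each coordinate $\xi$ drawn at $(\xi,\Delta(\xi))$. The labels on the axes refer to the proof of Main Lemma~\ref{main}.}
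\label{FigCell}
\end{figure}

\begin{lemma}\label{amalg}
Let $A,B\subseteq C$ be rectangles such that $K:=C\menos(A\cup B)$ is disjoint from $R$, and let $G$ be $\Por$-generic. Let $U_A$ and $U_B$ be ultrafilters of $V_A$ and $V_B$, respectively, that extend $D$ and agree on $V_{A\cap B}$. If $W_A\in U_A$ and $W_B\in U_B$, then $U_A\cup U_B\cup\{W_C\}$ has the finite intersection property.
\end{lemma}
\begin{proof}
Otherwise there are $x\in U_A$ and $y\in U_B$ with $x\cap y\cap W_C=\emptyset$, and we may take $x\subseteq W_A$ and $y\subseteq W_B$. Fix a $\Por_A$-name $\dot x$ for $x$, a $\Por_B$-name $\dot y$ for $y$, and a local $r\in G$ that forces
\begin{equation}\label{eqr}
  \dot x\subseteq\dot W_A,\qquad \dot y\subseteq\dot W_B,\qquad \dot x\cap\dot y\cap\dot W_C=\emptyset.
\end{equation}
As $\dom r\cap K$ is finite and misses $R$, (ii) gives $a:=\{n:\dom p_n\cap\dom r\cap K=\emptyset\}\in D$. Define
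\[y':=\{n<\omega:\exists s\in\Por_B\ (s\leq r\frestr B,\ \ s\Vdash n\in\dot y\ \text{ and }\ s\frestr A\in G)\}.\]
If $s\in\Por_B$ then $s\frestr A\in\Por_{A\cap B}$, so $y'\in V_{A\cap B}$. Moreover $y\subseteq y'$, since every $n\in y$ has a witness $s$ in $G\cap\Por_B$. Hence $y'\in U_B$, and therefore $y'\in U_A$.

Pick $n\in x\cap y'\cap a$ and a witness $s$ for $n\in y'$. Then pick $t\in G\cap\Por_A$ that extends $r\frestr A$ and $s\frestr A$ and forces $n\in\dot x$. Since $n\in a$, the four parts of
\[u:=t\ \cup\ s\frestr(B\menos A)\ \cup\ r\frestr(\pi\menos(A\cup B))\ \cup\ p_n\frestr K\]
have pairwise disjoint domains, so $u$ is a condition (not necessarily in $G$). By (F1) we get $u\leq t$ and $u\leq p_n\frestr K$; next $u\leq s$, because $t\leq s\frestr A$; and finally $u\leq r$, because $t\leq r\frestr A$ and $s\leq r\frestr B$.

Thus $u$ forces $n\in\dot x\cap\dot y$, and by~\eqref{eqr} it forces $p_n\frestr A$ and $p_n\frestr B$ into $\dot G$. As $u\leq p_n\frestr K$, it also forces $n\in\dot W_C$. This contradicts~\eqref{eqr}.
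\end{proof}

\begin{proof}[Proof of Main Lemma~\ref{main}]
\emph{The grid.} Let $\alpha_1<\dots<\alpha_k=\nu$ list $\Delta[R]\cup\{\nu\}$, and let $0=\eta_0<\dots<\eta_l=\pi$ list $\{0,\pi\}\cup R\cup\{\xi+1:\xi\in R\}$. For $j\leq l$, put $C_{0,j}:=\emptyset$ and $C_{i,j}:=X_{\alpha_i,\eta_j}$ for $1\leq i\leq k$. Note that $C_{i,0}=\emptyset$ as well.

\emph{The ultrafilters.} By recursion on $i+j$, choose $\Por_{C_{i,j}}$-names for ultrafilters $U_{i,j}\supseteq D$ of $V_{C_{i,j}}$. If $i=0$ or $j=0$, let $U_{i,j}:=D$. For $i,j\geq1$, let $U_{i,j}$ extend
\begin{equation}\label{rule}
  U_{i,j-1}\cup U_{i-1,j}\cup\{W_{C_{i,j}}\}
\end{equation}
if this family has the finite intersection property, and let it be any extension of $D$ if not.

\emph{The condition.} For $\xi\in R$, take $i$ and $j$ with $\alpha_i=\Delta(\xi)$ and $\eta_j=\xi$. Then $U_{i,j}$ is a non-principal ultrafilter of the $\Por_{\Delta(\xi),\xi}$-extension. So, by (i), there is a $\Por_{\Delta(\xi),\xi}$-name $q(\xi)$ for a condition in $\Qnm_\xi$ that forces, over that model,
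\begin{equation}\label{limit}
  \{n:p_n(\xi)\in\dot G(\xi)\}\in U_{i,j}^+.
\end{equation}
This defines a local condition $q$ with domain $R$.

\emph{Verification.} Let $G$ be $\Por$-generic with $q\in G$. We show by induction on $i+j$ that
\begin{equation}\label{claim}
  W_{C_{i,j}}\in U_{i,j},\quad\text{and}\quad U_{i',j'}\subseteq U_{i,j}\ \text{ whenever $i'\leq i$ and $j'\leq j$}.
\end{equation}
This is clear when $i=0$ or $j=0$, as $W_\emptyset=\omega$. For $i,j\geq1$, it is enough to see that~\eqref{rule} has the finite intersection property. Write
\[A:=C_{i,j-1},\quad B:=C_{i-1,j},\quad C:=C_{i,j},\quad U_A:=U_{i,j-1},\quad U_B:=U_{i-1,j}.\]
By the induction hypothesis, $W_A\in U_A$ and $W_B\in U_B$. Also, $U_A$ and $U_B$ both contain $U_{i-1,j-1}$, which is an ultrafilter of $V_{A\cap B}$, so they agree on $V_{A\cap B}$. If $C\menos(A\cup B)$ misses $R$, Lemma~\ref{amalg} finishes the step.

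Suppose instead that $C\menos(A\cup B)$ contains some $\xi\in R$. Then $\eta_{j-1}\leq\xi<\eta_j$, and $i$ is least with $\Delta(\xi)\leq\alpha_i$. By the choice of the grid, $\eta_{j-1}=\xi$, $\eta_j=\xi+1$ and $\alpha_i=\Delta(\xi)$. Hence $A=X_{\Delta(\xi),\xi}$ and $C=A\cup\{\xi\}$. It follows that $B\subseteq A$, and so $U_B\subseteq U_A$. By (F1) and (F2),
\[W_C=W_A\cap\{n:p_n(\xi)[G]\in G(\xi)\}.\]
The first set on the right is in $U_A$. The second meets every member of $U_A$ by~\eqref{limit}, since $G(\xi)$ is generic over $V_A$ and contains $q(\xi)[G]$. So $W_C$ meets every member of $U_A$, which completes the induction.

Finally, $C_{k,l}=X_{\nu,\pi}$, so~\eqref{claim} gives $\dot W(\bar p)[G]=W_{C_{k,l}}\in U_{k,l}\supseteq D$. Therefore $q$ forces $\dot W(\bar p)\in D^+$.
\end{proof}

\section{Discussions}\label{SecDisc}

The countable uniform $\Delta$-systems of~\cite[Def.~4.5]{BCM} satisfy (i) and (ii) for every $D$, so Main Lemma~\ref{main} contains~\cite[Main Lemma~4.6]{BCM}. Hence our argument can also be used in the proof of~\cite[Thm.~4.4]{BCM}, where the unbounded family consists of Cohen reals added inside the matrix.

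For a root of size $m$, the recursion above chooses at most $(m+1)(2m+1)$ ultrafilter names, whatever the height and length of the matrix. We never argued by induction on $I$, so Theorem~\ref{mainpres} remains true when $I$ is only a linear order.

Linearity, on the other hand, was used: it is the reason why each point of the grid has just two immediate predecessors. In the three-dimensional iterations of Fischer, Friedman, Mej\'ia and Montoya~\cite{FFMM} a point would have three, and Lemma~\ref{amalg} amalgamates only two ultrafilters. We do not know the answer to the following.

\begin{question}
Does Theorem~\ref{mainpres} hold when $I$ is a product of two ordinals with the coordinatewise order?
\end{question}

{\small
\begin{thebibliography}{FFMM18}

\bibitem[BCM21]{BCM}
J.~Brendle, M.~A. Cardona and D.~A. Mej\'ia.
Filter-linkedness and its effect on preservation of cardinal characteristics.
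\emph{Ann. Pure Appl. Logic}, 172(1):102856, 2021. arXiv:1809.05004.

\bibitem[BCM23]{BCM2}
J.~Brendle, M.~A. Cardona and D.~A. Mej\'ia.
Separating cardinal characteristics of the strong measure zero ideal.
arXiv:2309.01931, 2023.

\bibitem[BF11]{BF}
J.~Brendle and V.~Fischer.
Mad families, splitting families and large continuum.
\emph{J. Symbolic Logic}, 76(1):198--208, 2011.

\bibitem[BS89]{BS}
A.~Blass and S.~Shelah.
Ultrafilters with small generating sets.
\emph{Israel J. Math.}, 65(3):259--271, 1989.

\bibitem[Car22]{Car}
M.~A. Cardona.
A friendly iteration forcing that the four cardinal characteristics of $\mathcal{E}$ can be pairwise different.
arXiv:2206.14703, 2022.

\bibitem[CMR26]{CMR}
M.~A. Cardona, D.~A. Mej\'ia and I.~E. Rivera-Madrid.
Directed schemes of ideals and cardinal characteristics, II: the null additive ideal.
arXiv:2612.07515, 2026.

\bibitem[CRS25]{CRS}
M.~A. Cardona, M.~Repick\'y and S.~Shelah.
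More separations of cardinal characteristics of the strong measure zero ideal.
arXiv:2502.01646, 2025.

\bibitem[FFMM18]{FFMM}
V.~Fischer, S.~D. Friedman, D.~A. Mej\'ia and D.~C. Montoya.
Coherent systems of finite support iterations.
\emph{J. Symbolic Logic}, 83(1):208--236, 2018.

\bibitem[GMS16]{GMS}
M.~Goldstern, D.~A. Mej\'ia and S.~Shelah.
The left side of Cicho\'n's diagram.
\emph{Proc. Amer. Math. Soc.}, 144(9):4025--4042, 2016.

\bibitem[Mej19]{Mej}
D.~A. Mej\'ia.
Matrix iterations with vertical support restrictions.
In \emph{Proceedings of the 14th and 15th Asian Logic Conferences}, pages 213--248. World Scientific, 2019. arXiv:1803.05102.

\bibitem[Mil81]{Mi}
A.~W. Miller.
Some properties of measure and category.
\emph{Trans. Amer. Math. Soc.}, 266(1):93--114, 1981.

\bibitem[Paw92]{Paw}
J.~Pawlikowski.
Adding dominating reals with $\omega^\omega$ bounding posets.
\emph{J. Symbolic Logic}, 57(2):540--547, 1992.

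\bibitem[She92]{ShViva}
S.~Shelah.
Vive la diff\'erence I: nonisomorphism of ultrapowers of countable models.
In \emph{Set Theory of the Continuum}, pages 357--405. Springer, 1992. arXiv:math/9201245.

\bibitem[She00]{ShCov}
S.~Shelah.
Covering of the null ideal may have countable cofinality.
\emph{Fund. Math.}, 166(1--2):109--136, 2000.

\end{thebibliography}
}

\end{document}
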